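\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ft}{\mathfrak{t}}

\title[Finite fundamental groups at Ricci flow singularities]{Finiteness of fundamental groups\\ at Ricci flow singularities}
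\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a noncollapsed limit of Ricci flows in any dimension, we study the fundamental group of the regular part. We prove that the regular part $\cR_X$ of every tangent flow $X$ satisfies
$$|\pi_1(\cR_X)|\le \Theta(X)^{-1},$$
where $\Theta$ is the Gaussian density, with equality exactly for the flat cones $\R^n/G$. We then show that the local fundamental group of the regular part at any point of a limit flow is finite and obeys the same bound. Lastly, we extend Bamler's theorem on the fundamental groups of smooth ancient flows to all singularity models of closed Ricci flows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In dimensions above three, the models that describe a Ricci flow singularity may have singularities of their own. By the work of Bamler \cite{Ba1,Ba2,Ba3}, a noncollapsed limit $\cX$ of closed Ricci flows is a smooth Ricci flow spacetime $\cR$ away from a set of parabolic codimension four. Each tangent flow of $\cX$ is a gradient shrinking soliton $X$, which is smooth on an open subset $\cR_X$ and singular in codimension at least four. We call $X$ a \textit{singular shrinker} (Definition \ref{defn:shrinker}). Its Gaussian density $\Theta(X)$ is the exponential of its Nash entropy. In the absence of singular points, fundamental groups are well understood.

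\begin{thm}\label{thm:smooth}
(1) \cite{Wy} A smooth complete shrinking soliton has finite fundamental group.\\
(2) \cite{Ba4} Let $M$ carry a complete ancient Ricci flow with bounded curvature on compact time intervals and bounded Nash entropy. Then $\pi_1(M)$ is finite, and it is a quotient of $\pi_1(\cR_X)$ for any tangent flow $X$ at infinity.
\end{thm}

Part (2) shows that the relevant group of a singular shrinker is $\pi_1(\cR_X)$ rather than $\pi_1(X)$. Theorem \ref{thm:smooth} does not say whether this group is finite. Our first result shows that it is, and gives the optimal bound on its order.

\begin{mainthm}\label{thm:shrinker}
Every singular shrinker $X$ of dimension $n\ge 2$ satisfies
$$|\pi_1(\cR_X)|\le \Theta(X)^{-1}.$$
Equality holds if and only if $X$ is a flat cone $\R^n/G$ with potential $|y|^2/4$, where $G\le O(n)$ is finite.
\end{mainthm}

The usual Myers-type argument does not apply here. The universal cover of $\cR_X$ is incomplete, and shortest paths in it may run into the singular set. A priori, its bounded subsets may even have infinite volume.

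A general limit flow is not self-similar, and it has no lower bound on Ricci or Bakry--\'Emery curvature. Nevertheless, we can transfer Theorem \ref{thm:shrinker} from the tangent flows back to $\cX$. For $x\in\cX$, we denote by $\Theta(x)$ the common density of the tangent flows at $x$.

\begin{mainthm}\label{thm:local}
Let $\cX$ be a noncollapsed limit of Ricci flows with regular part $\cR$, and let $X$ be a tangent flow at a point $x\in\cX$. Then every open neighborhood $\Omega$ of $x$ contains a neighborhood $V$ of $x$ such that for all $y\in V\cap\cR$, the image of
$$\pi_1(V\cap \cR,y)\to\pi_1(\Omega\cap\cR,y)$$
is isomorphic to a subgroup of a quotient of $\pi_1(\cR_X)$. In particular, this image has order at most $\Theta(x)^{-1}$.
\end{mainthm}

For instance, when $\Theta(x)>1/2$, loops in $\cR$ near $x$ can be contracted without meeting the singular set. At every point of $\cX$, closed $1$-forms on $\cR$ are locally exact, and flat bundles on $\cR$ have finite local monodromy.

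The same argument at large scales removes the smoothness assumption from Theorem \ref{thm:smooth}(2). It applies to every blow-up limit of a closed Ricci flow at a finite singular time.

\begin{mainthm}\label{thm:ancient}
Let $\cX$ be an ancient noncollapsed limit of Ricci flows with bounded Nash entropy, and let $X$ be a tangent flow at infinity. Then $\pi_1(\cR)$ is a quotient of $\pi_1(\cR_X)$. In particular, $|\pi_1(\cR)|\le\Theta(X)^{-1}$.
\end{mainthm}

These results are motivated by an analogy with birational geometry. After the work of Xu \cite{Xu} on algebraic fundamental groups, Braun \cite{Br} proved that the smooth locus of a klt Fano variety has finite fundamental group, and that the smooth locus of a klt singularity has finite local fundamental group. In Ricci flow, singular shrinkers play the role of Fano varieties, and points of limit flows play the role of klt singularities.

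\begin{quest}\label{quest:finite}
Does the regular part of a singular shrinker have finite fundamental group? Does the regular part of a noncollapsed limit of Ricci flows have finite local fundamental groups?
\end{quest}

Theorems \ref{thm:shrinker} and \ref{thm:local} answer both parts in all dimensions, without any K\"ahler assumption.

\begin{rems} We comment on earlier work around Question \ref{quest:finite}.\\
(1) In dimension four, tangent flows are orbifolds with isolated singularities \cite{Ba3}, and the classical arguments apply to them. To our knowledge, Question \ref{quest:finite} was open in dimensions $n\ge 5$.\\
(2) For noncollapsed limits of manifolds with bounded Ricci curvature, Sun--Wang--Zhang \cite{SWZ} proved that the local first Betti number of the regular set vanishes.\\
(3) For Calabi--Yau spaces, Fu--Guo--Song--Wang \cite{FGSW} study the fundamental group of the regular locus by showing that the completion of its universal cover is an RCD space. Bochner inequalities on almost smooth spaces were studied by Honda \cite{Ho}.\\
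(4) Theorems \ref{thm:local} and \ref{thm:ancient} are about the spacetime $\cR$. We make no claim about the fundamental group of a single time-slice.
\end{rems}

The proofs rest on one observation. On any cover of the regular part, the gradient of a bounded solution to the heat equation is $O(s^{-1})$ at distance $s$ from the singular set, while the $s$-neighborhood of the singular set has capacity $O(s^{2-\epsilon})$. Hence the singular set is negligible for $|\nabla u|^q$ when $q<2$, whatever the degree of the cover. For Theorem \ref{thm:shrinker}, we combine this with the $L^q$ uniqueness argument for the heat equation \cite{Li} and the method of Bakry--\'Emery \cite{BE}. The sharp constant comes from Perelman's entropy formula \cite{Pe}; for its use on smooth shrinkers see \cite{CN,LW}, and for the Gaussian case see \cite{BL}. For Theorems \ref{thm:local} and \ref{thm:ancient}, we use a hitting estimate for Brownian motion, which goes back to Choi--Haslhofer \cite{CH}, and we localize on covers the proof of the Poincar\'e inequality of Hein--Naber \cite{HN}. The idea of comparing a fundamental group with that of the regular part of a tangent flow is from \cite{Ba4}.

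\tableofcontents

\section{Preliminaries}\label{sec:pre}

\subsection{Singular shrinkers}

\begin{defn}\label{defn:shrinker}
A \textit{singular shrinker} of dimension $n$ consists of a complete, locally compact length space $(X,d)$, an open dense subset $\cR_X$, and a function $f$ on $\cR_X$, with the following properties.\\
(1) $\cR_X$ is a connected smooth Riemannian $n$-manifold, and the length distance of its metric $g$ is the restriction of $d$.\\
(2) $f$ is smooth, and the scalar curvature $\Sc$ and the Ricci curvature satisfy
$$\Ric+\nabla^2 f=\tfrac12 g,\qquad \Sc+|\nabla f|^2=f,\qquad \Sc\ge 0.$$
(3) There is $\kappa>3$ such that for every bounded set $B\subseteq X$ and all $0<s<1$,
$$\vol\{y\in B\cap \cR_X\ |\ d(y,X-\cR_X)<s\}\le C_B\,s^{\kappa}.$$
(4) The density $\Theta(X)=(4\pi)^{-n/2}\int_{\cR_X} e^{-f}dg$ is finite.
\end{defn}

We denote by $\nu$ the probability measure on $\cR_X$ proportional to $e^{-f}dg$, and we write
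$$L=\Delta-\langle\nabla f,\nabla\cdot\rangle,\qquad \varrho=\min\{1,d(\cdot,X-\cR_X)\}.$$
It follows from (2) that
\begin{equation}\label{eq:f}
|\nabla f|^2\le f,\qquad Lf=\tfrac n2-f.
\end{equation}
In particular, $f\ge0$, and both $f$ and $|\nabla f|$ are bounded on bounded sets.

We shall use two kinds of Lipschitz cutoff functions with values in $[0,1]$. Fix $o\in X$. For $A>0$, let $\xi_A$ be $1$ on $B_A(o)$ and $0$ outside $B_{2A}(o)$, with $|\nabla\xi_A|\le 1/A$. For $0<s<1/2$, let $\eta_s$ be $0$ on $\{\varrho\le s\}$ and $1$ on $\{\varrho\ge 2s\}$, with $|\nabla\eta_s|\le 1/s$. Since $X$ is proper, $\xi_A\eta_s$ has compact support in $\cR_X$. By choosing $A$ large and then $s$ small, we obtain compactly supported Lipschitz functions $\chi_j:\cR_X\to[0,1]$ such that
\begin{equation}\label{eq:cutoff}
\chi_j=1 \text{ on any given compact set for $j$ large},\qquad \int|\nabla\chi_j|^2d\nu\to 0.
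\end{equation}

\subsection{Noncollapsed limits of Ricci flows}

Consider pointed Ricci flows on closed $n$-manifolds over time intervals $(-T_i,0]$, whose pointed Nash entropies at a fixed scale are uniformly bounded below. A subsequence $\mathbb{F}$-converges to a metric flow $\cX$ over $(-T,0]$, where $0<T\le\infty$ \cite{Ba2}. We call $\cX$ a \textit{noncollapsed limit}, and we call it \textit{ancient} if $T=\infty$.

We denote the time function by $\ft$, the time-slices by $\cX_s$, and the Nash entropy at $x$ by $\cN_x(\tau)$. For $s\le\ft(y)$, the conjugate heat kernel $\nu_{y;s}$ is a probability measure on $\cX_s$. For a bounded Lipschitz function $\psi$ on $\cX_s$, we set
$$H_s\psi(y)=\int\psi\,d\nu_{y;s}.$$
The Wasserstein distance $d_{W_1}(\nu_{x;s},\nu_{y;s})$ is nondecreasing in $s$. The sets
$$P^*(x;r)=\big\{y\ \big|\ |\ft(y)-\ft(x)|\le r^2,\ d_{W_1}(\nu_{x;\ft(x)-r^2},\nu_{y;\ft(x)-r^2})<r\big\}$$
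form a neighborhood basis at $x$. The next two theorems collect what we need from Bamler's theory; see \cite[Sections 3 and 9]{Ba2} and \cite[Sections 2 and 15]{Ba3}, and also \cite{FL}.

\begin{thm}\cite{Ba2,Ba3}\label{pre:flow}
Let $\cX$ be a noncollapsed limit.\\
(1) The regular part $\cR\subseteq\{\ft<0\}$ is open and connected, and it is a smooth Ricci flow spacetime. For $s<0$, the slice $\cX_s$ is the metric completion of the Riemannian manifold $\cR_s$. The scalar curvature is bounded below on $\{\ft\ge s\}$ for each $s>-T$.\\
(2) For a bounded Lipschitz function $\psi$ on $\cX_s$, the function $H_s\psi$ is continuous on $\{\ft>s\}$. On $\cR$, it solves the heat equation with initial values $\psi$, and $|\nabla H_s\psi|\le\mathrm{Lip}(\psi)$.\\
(3) For any $y\in\cX$ and $s<\ft(y)$, there is a point $z\in\cX_s$, called a center of $y$, with $\int d^2(z,\cdot)\,d\nu_{y;s}\le C(n)(\ft(y)-s)$.\\
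(4) There is a continuous function $\rho:\cR\to(0,1]$, the truncated curvature scale, as follows. For each $y\in\cR$, the backward parabolic ball $P(y,\rho(y))$ is relatively compact in $\cR$, and on this ball we have $|\Rm|\le\rho(y)^{-2}$ and $\rho\le C(n)\rho(y)$. If $\ft(x)-2r^2>-T$, then for any $\epsilon>0$, the spacetime volume of $P^*(x;r)\cap\{\rho<s\}$ is $O(s^{4-\epsilon})$ as $s\to 0$.
\end{thm}

\begin{thm}\cite{Ba3}\label{pre:tangent}
Let $\cX$ be a noncollapsed limit and let $x\in\cX$. Every tangent flow at $x$ is modeled on a singular shrinker $X$, where any $\kappa\in(3,4)$ is admissible, and
$$\log\Theta(X)=\lim_{\tau\to0}\cN_x(\tau).$$
Moreover, there are $\tau_i\to 0$, an exhaustion of $\cR_X$ by open sets $U_i$, and smooth embeddings $F_i:U_i\to\cR_{\ft(x)-\tau_i}$ such that
$$\tau_i^{-1}F_i^*g_{\ft(x)-\tau_i}\to g,\qquad F_i^*\nu_{x;\ft(x)-\tau_i}\to\nu$$
smoothly on compact sets. If $\cX$ is ancient and $\cN_x$ is bounded, then the same statements hold for tangent flows at infinity, with $\tau\to\infty$ and $\tau_i\to\infty$.
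\end{thm}

We write $\Box=\partial_{\ft}-\Delta$. By Brownian motion $B$ on $\cR$, we mean the diffusion with generator $-\Box$, which runs backward in time; see \cite{ACT,CH}. It is defined up to a possible explosion, and it lifts to covering spaces. If $\Box Z\le0$, then $Z(B)$ is a local submartingale. If $\Box u=0$, then $u(B)$ is a local martingale with quadratic variation $2\int|\nabla u|^2(B)$.

\section{Illustrative examples}\label{sec:exmp}

The examples below indicate what can and cannot be improved in the main theorems.

\begin{exmp}Let $G\le SO(4)$ be a nontrivial finite group acting freely on $S^3$. The cone $X=\R^4/G$ is contractible, while
$$\pi_1(\cR_X)=G,\qquad \Theta(X)=|G|^{-1}.$$
When $G\le SU(2)$, this cone is a limit of Ricci-flat ALE spaces, and for $G=\mathbb{Z}_2$ it is also a limit of rescaled Ricci-flat K3 surfaces. Hence the static flow on $\R^4/\mathbb{Z}_2$ is a noncollapsed limit, and it attains the bounds in Theorems \ref{thm:local} and \ref{thm:ancient}.
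\end{exmp}

\begin{exmp}
The static Eguchi--Hanson flow is simply connected, and its tangent flow at infinity is $\R^4/\mathbb{Z}_2$. Thus the surjection in Theorem \ref{thm:ancient} may have a kernel.
\end{exmp}

\begin{exmp}
Let $X$ be the product of $\R^{n-2}$ and a flat $2$-dimensional cone of angle less than $2\pi$, with $f=|y|^2/4$. It satisfies Definition \ref{defn:shrinker}, except that $\kappa=2$. Here $\pi_1(\cR_X)=\mathbb{Z}$. Therefore, the cutoff functions (\ref{eq:cutoff}) together with finite density are not enough for Theorem \ref{thm:shrinker}: such functions also exist on this cone.
\end{exmp}

\section{Finiteness of $\pi_1(\cR_X)$}\label{sec:finite}

In this section and the next, $X$ is a singular shrinker, $N$ is the universal cover of $\cR_X$, and $\Gamma=\pi_1(\cR_X)$. We lift $g$, $f$, $\varrho$, $\nu$, and $L$ to $N$ without changing the notation, so that $\nu(N)=|\Gamma|$. Let $P_t$ be the minimal heat semigroup of $L$ on $N$, which is generated by the Friedrichs extension in $L^2(N,\nu)$. Our aim is to show that $P_t$ satisfies the same gradient estimate as on a complete shrinker.

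We begin with a uniqueness statement downstairs.

\begin{lem}\label{lem:unique}
Let $W\ge0$ be a locally Lipschitz function on $\cR_X\times(0,t_0]$ with $(\partial_t-L)W\le0$ in the weak sense. Suppose that\\
(1) $\|W(\cdot,t)\|_{L^2(\nu)}$ is bounded, and it tends to $0$ as $t\to0$;\\
(2) for every bounded set $B\subseteq\cR_X$, we have $W\le C_B/\varrho$ on $B\times(0,t_0]$.\\
Then $W=0$.
\end{lem}

\begin{proof}
Fix $q\in(1,2)$ with $q<\kappa-2$. Let $\chi\ge 0$ be Lipschitz with compact support in $\cR_X$, and let $W_\epsilon=W+\epsilon$. Testing the inequality against $\chi^2W_\epsilon^{q-1}$ gives
\begin{align*}
\frac1q\frac{d}{dt}\int\chi^2W_\epsilon^q\,d\nu
&\le\int\Big(-(q-1)\chi^2W_\epsilon^{q-2}|\nabla W|^2+2\chi W_\epsilon^{q-1}|\nabla\chi||\nabla W|\Big)d\nu\\
&\le\frac1{q-1}\int W_\epsilon^q|\nabla\chi|^2d\nu.
\end{align*}
We integrate in time and let $\epsilon\to0$. Since $\nu(\cR_X)=1$ and $q<2$, assumption (1) yields
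$$\int\chi^2W^q(\cdot,t)\,d\nu\le\frac{q}{q-1}\int_0^{t_0}\!\!\int W^q|\nabla\chi|^2d\nu\,dt'.$$
Now take $\chi=\xi_A\eta_s$. By (2) and Definition \ref{defn:shrinker}(3),
$$\int W^q\xi_A^2|\nabla\eta_s|^2d\nu\le C(A)\,s^{\kappa-2-q}.$$
By (1), we also have $\int W^q|\nabla\xi_A|^2d\nu\le CA^{-2}$. Letting $s\to0$ and then $A\to\infty$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:gradient}
We have $P_t1=1$, and for all $\varphi\in C_c^\infty(N)$,
$$|\nabla P_t\varphi|\le e^{-t/2}P_t|\nabla\varphi|.$$
\end{prop}

\begin{proof}
The function $1-P_t1$ is a bounded, nonnegative, $\Gamma$-invariant solution with zero initial values. It descends to $\cR_X$, so it vanishes by Lemma \ref{lem:unique}.

Let $u=P_t\varphi$. It is smooth on $N\times[0,\infty)$, and $|u|\le\|\varphi\|_\infty$. Bochner's formula reads
\begin{equation}\label{eq:bochner}
(\partial_t-L)|\nabla u|^2=-2|\nabla^2u|^2-|\nabla u|^2.
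\end{equation}

We first derive a rough gradient bound. Let $y\in N$ lie over a bounded set $B\subseteq\cR_X$ and let $a=\varrho(y)/2$. All geodesics from $y$ of length less than $2a$ are defined, so the closed $a$-ball around $y$ in $N$ is compact. On this ball, $|\nabla f|\le C_B$ and $\Ric+\nabla^2f\ge0$. Hence the distance $r$ to $y$ satisfies $Lr\le(n-1)/r+C_B$ in the barrier sense \cite{WW}. This gives a radial cutoff function $\theta$ on the ball with $\theta(y)=1$ and $|\nabla\theta|^2,\,-L\theta\le C_Ba^{-2}$. By (\ref{eq:bochner}) and $(\partial_t-L)u^2=-2|\nabla u|^2$, the function
$$\theta^2|\nabla u|^2+C_B'a^{-2}u^2$$
is a subsolution when $C_B'$ is large. The maximum principle implies
\begin{equation}\label{eq:rough}
|\nabla u|(y,t)\le C(B,\varphi)/\varrho(y).
\end{equation}
The constant is the same on all sheets of the cover.

By (\ref{eq:bochner}) and Kato's inequality,
$$w=\big(e^{t/2}|\nabla u|-P_t|\nabla\varphi|\big)_+$$
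is a weak subsolution on $N\times(0,\infty)$. By the spectral theorem, $\|\nabla u\|_2\le\|\nabla\varphi\|_2$, and $u\to\varphi$ in $W^{1,2}$ as $t\to0$. Thus $\|w\|_{L^2(N)}$ is bounded on $(0,t_0]$ and tends to $0$ as $t\to0$. We set
$$W=\sup_{\gamma\in\Gamma}w\circ\gamma$$
and regard it as a function on $\cR_X\times(0,t_0]$. Since $u$ and $P_t|\nabla\varphi|$ are bounded solutions, interior estimates show that the functions $w\circ\gamma$ are locally bounded and locally Lipschitz, uniformly in $\gamma$. Hence $W$ is locally Lipschitz. It is a weak subsolution because it is an increasing limit of maxima of finitely many subsolutions. Assumption (1) of Lemma \ref{lem:unique} follows from $\|W\|_{L^2(\cR_X)}\le\|w\|_{L^2(N)}$, and assumption (2) follows from (\ref{eq:rough}). Therefore, $W=0$.
\end{proof}

\begin{thm}\label{thm:finite}
The group $\Gamma$ is finite.
\end{thm}

\begin{proof}
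Suppose that $\nu(N)=\infty$. Then no nonzero constant lies in $L^2(N)$, so $P_t\varphi\to0$ in $L^2$ as $t\to\infty$ for all $\varphi\in C_c^\infty(N)$. By Proposition \ref{prop:gradient},
\begin{equation}\label{eq:gap}
\|\varphi\|_2^2=2\int_0^\infty\|\nabla P_t\varphi\|_2^2\,dt\le2\|\nabla\varphi\|_2^2.
\end{equation}
By density, (\ref{eq:gap}) holds for all $\varphi\in W_0^{1,2}(N)$.

Choose $\psi\in C_c^\infty(N)$ with $\|\psi\|_2=1$, and let $u=P_t(\psi^2)$. Since $P_t$ is symmetric and $P_t1=1$, we have $\int u\,d\nu=1$. Proposition \ref{prop:gradient} and the Cauchy--Schwarz inequality give
$$|\nabla u|^2\le4e^{-t}\,u\,P_t(|\nabla\psi|^2).$$
We apply (\ref{eq:gap}) to $\sqrt{u+\epsilon}-\sqrt\epsilon\in W_0^{1,2}(N)$ and let $\epsilon\to0$. The result is
$$1\le2e^{-t}\|\nabla\psi\|_2^2,$$
which is false for $t$ large.
\end{proof}

\section{The order of $\pi_1(\cR_X)$}\label{sec:order}

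We now know that $N$ is a finite cover. Let $\mu=\nu/|\Gamma|$, which is a probability measure on $N$, and let
$$\widetilde\Theta=(4\pi)^{-n/2}\int_Ne^{-f}dg=|\Gamma|\,\Theta(X).$$
To prove Theorem \ref{thm:shrinker}, we need to show that $\widetilde\Theta\le1$ and to analyze the equality case. In this section, integrals are taken with respect to $\mu$ unless another measure is indicated.

The lifts of the functions $\chi_j$ have compact support in $N$ and satisfy (\ref{eq:cutoff}). Consequently,
\begin{equation}\label{eq:parts}
\int a\,Lb=-\int\langle\nabla a,\nabla b\rangle
\end{equation}
whenever $a$ is bounded and locally Lipschitz, $b$ is smooth, $|\nabla a|,|\nabla b|\in L^2$, and $Lb\in L^1$. Also, by (\ref{eq:f}),
$$\int\chi_j^2f=\frac n2\int\chi_j^2+2\int\chi_j\langle\nabla\chi_j,\nabla f\rangle\le\frac n2+\frac12\int\chi_j^2f+2\int|\nabla\chi_j|^2.$$
Hence $f\in L^1$ and $|\nabla f|\in L^2$.

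For a probability density $u$ with respect to $\mu$ and for $0<\tau\le 1$, we define
$$E=\int u\log u,\qquad I=\int\frac{|\nabla u|^2}{u},\qquad m=\int\Big(f-\frac n2\Big)u,$$
$$\mathcal{D}(u,\tau)=\tau I+(1-\tau)m+\frac n2(\tau-1-\log\tau)-E.$$

\begin{lem}\label{lem:entropy}
Let $u_0=\psi^2$, where $\psi\in C_c^\infty(N)$ and $\int\psi^2=1$, and let $0<\tau_0\le1$. Put $u=P_tu_0$ and $\tau=1-(1-\tau_0)e^{-t}$. Then
\begin{equation}\label{eq:entropy}
\mathcal{D}(u_0,\tau_0)\ge\int_0^\infty2\tau\int u\,\Big|\nabla^2\log u+\frac{1-\tau}{2\tau}\,g\Big|^2d\mu\,dt.
\end{equation}
\end{lem}

\begin{proof}
For $0<c<1$, we shall prove equality in (\ref{eq:entropy}) with $u_0$ replaced by $c+(1-c)\psi^2$. The lemma then follows from Fatou's lemma as $c\to0$.

For these initial values, $u=c+(1-c)P_t(\psi^2)$ is bounded above and is at least $c$. Applying Proposition \ref{prop:gradient} to $\psi^2$ and to $L(\psi^2)$, we see that $|\nabla u|\le Ce^{-t/2}$, and that $Lu$ and $|\nabla Lu|$ are bounded. We may therefore differentiate $E$, $I$, and $m$ under the integral sign. Let $h=\log u$. From (\ref{eq:f}) and (\ref{eq:parts}), we get
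$$E'=-I,\qquad m=\int\langle\nabla f,\nabla u\rangle,\qquad m'=-m.$$
For the last identity, we take $a=\min\{f,k\}$ and $b=u$ in (\ref{eq:parts}) and let $k\to\infty$. It also follows that
\begin{equation}\label{eq:trace}
\int u\,\Delta h=\int\big(Lu-u|\nabla h|^2+\langle\nabla f,\nabla u\rangle\big)=m-I.
\end{equation}

Next, Bochner's formula gives
$$(\partial_t-L)(u|\nabla h|^2)=-2u|\nabla^2h|^2-u|\nabla h|^2.$$
We multiply by $\chi_j^2$ and integrate. Because $|\nabla(u|\nabla h|^2)|\le C(1+|\nabla^2h|)$, the term containing $L$ has absolute value at most
$$C\|\nabla\chi_j\|_2\big(1+\|\chi_j\nabla^2h\|_2\big).$$
This shows first that $\|\chi_j\nabla^2h\|_2$ is bounded in $j$, and then that the term containing $L$ tends to $0$. Thus
$$I'=-I-2\int u|\nabla^2h|^2.$$
Since $\tau'=1-\tau$, these identities and (\ref{eq:trace}) combine to give
\begin{align*}
\frac{d}{dt}\mathcal{D}(u,\tau)&=-2\tau\int u|\nabla^2h|^2+2(1-\tau)(I-m)-\frac{n(1-\tau)^2}{2\tau}\\
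&=-2\tau\int u\,\Big|\nabla^2h+\frac{1-\tau}{2\tau}\,g\Big|^2.
\end{align*}
As $t\to\infty$, we have $\tau\to1$, $I\to0$, and $m\to0$. Moreover, $u\to1$ in $L^2$ by the spectral theorem, so $E\to0$. Hence $\mathcal{D}(u,\tau)\to0$, and integration in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrinker}]
Let $u_0$ be as in Lemma \ref{lem:entropy}, and write $u_0\,d\mu=w\,dg$. Using $\Sc+|\nabla f|^2=f$, we compute
$$\int\Big(\frac{|\nabla w|^2}{w}+\Sc\cdot w\Big)dg=I-m+\frac n2,$$
$$-\int w\log w\,dg=-E+m+\frac n2+\log\big((4\pi)^{n/2}\widetilde\Theta\big).$$
Therefore, $\mathcal{D}(u_0,\tau_0)+\log\widetilde\Theta$ is equal to Perelman's functional
$$\mathcal{W}(w,\tau_0)=\int\Big(\tau_0\frac{|\nabla w|^2}{w}+\tau_0\,\Sc\cdot w-w\log w\Big)dg-\frac n2\log(4\pi\tau_0)-n.$$
Fix $x\in N$ and a smooth cutoff function $\theta$ that is supported in a normal coordinate ball at $x$ and equals $1$ near $x$. Take $w$ proportional to $\theta^2\exp(-d^2(x,\cdot)/4\tau_0)$. After rescaling the metric by $\tau_0^{-1}$, these densities converge to the Euclidean Gaussian, on which $\mathcal{W}$ vanishes. So $\mathcal{W}(w,\tau_0)\to0$, that is,
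\begin{equation}\label{eq:limit}
\lim_{\tau_0\to0}\mathcal{D}(u_0,\tau_0)=-\log\widetilde\Theta.
\end{equation}
By Lemma \ref{lem:entropy}, the left-hand side is nonnegative. This proves $|\Gamma|\,\Theta(X)\le1$.

Now suppose that $\widetilde\Theta=1$. Let $p_t$ be the kernel of $P_t$ with respect to $\mu$. As $\tau_0\to0$, the solutions $P_tu_0$ converge to $p_t(x,\cdot)$ smoothly on compact subsets of $N\times(0,\infty)$. By (\ref{eq:entropy}), (\ref{eq:limit}), and Fatou's lemma,
$$\nabla^2\log p_t(x,\cdot)=-\frac{g}{2(e^t-1)}$$
for all $x\in N$ and $t>0$. Hence $\log p_t(x,\cdot)-\log p_t(x',\cdot)$ is affine, meaning that its Hessian vanishes.

We claim that affine functions separate the points of $N$. If all of them agree at $y$ and $y'$, then $p_t(x,y)/p_t(x,y')$ does not depend on $x$. Since $P_t1=1$, this ratio is $1$, and letting $t\to0$ gives $y=y'$. This proves the claim.

Choose affine functions $\ell_1,\dots,\ell_k$ with orthonormal gradients that span all affine functions modulo constants. Then $(\ell_1,\dots,\ell_k):N\to\R^k$ is an injective Riemannian submersion, so $k=n$. Thus $N$ is a connected open subset of $\R^n$. The soliton equations give $f=|y|^2/4$ after a translation. Since $\Gamma$ preserves $g$ and $f$, it acts as a subgroup of $O(n)$.

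We extend $\chi_j$ by zero to $\R^n$. By (\ref{eq:cutoff}) and the Poincar\'e inequality, $1-\chi_j\to0$ in $W^{1,2}_{\mathrm{loc}}(\R^n)$. Hence $\R^n-N$ has zero $2$-capacity, and thus zero $(n-1)$-dimensional Hausdorff measure. Almost every line in a given direction then lies in $N$, so the length distance of $N$ is the Euclidean distance. We conclude that $X$, the completion of $N/\Gamma$, is $\R^n/\Gamma$.

Conversely, suppose that $X=\R^n/G$ and $f=|y|^2/4$. By the argument in the last paragraph, the preimage of $\cR_X$ in $\R^n$ is connected and has full measure. The group $G$ acts freely on it, because the quotient is a Riemannian manifold. Thus $|\Gamma|\ge|G|=\Theta(X)^{-1}$, and equality holds.
\end{proof}

\section{From tangent flows to limit flows}\label{sec:flows}

It remains to prove Theorems \ref{thm:local} and \ref{thm:ancient}. A large compact piece $U$ of $\cR_X$ embeds in $\cR$ and carries almost all of the conjugate heat kernel measure. We shall show that in a covering space, a single component of the preimage of $U$ receives most of the mass. This component depends continuously on the base point, so it is preserved by the deck transformations under consideration.

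We fix $x\in\cX$ and $r>0$ with $\ft(x)-2r^2>-T$. After a time translation and a parabolic rescaling, we assume that $\ft(x)=0$ and $r=1$. Constants $c$ and $C$ depend only on $n$, while $C'$ may depend on all the data.

\begin{lem}\label{lem:zeta}
There are $\delta=\delta(n)\in(0,1)$ and a $2$-Lipschitz function $\psi_0:\cX_{-\delta}\to[0,1]$ such that $\zeta=H_{-\delta}\psi_0$ satisfies
$$\zeta(x)\ge0.95,\qquad \{|\ft|<\delta,\ \zeta>1/4\}\subseteq P^*(x;1).$$
\end{lem}

\begin{proof}
Let $\sigma=1/40$. By Theorem \ref{pre:flow}(3), we can choose $\delta$ such that every $y$ with $|\ft(y)|<\delta$ has a center $z_y\in\cX_{-\delta}$ with $\int d^2(z_y,\cdot)\,d\nu_{y;-\delta}\le\sigma^2$. We set $\psi_0=(1-2d(z_x,\cdot))_+$. Then $\zeta(x)\ge1-2\sigma$.

If $\zeta(y)>1/4$, then $\nu_{y;-\delta}(B_{1/2}(z_x))>1/4$. On the other hand, $\nu_{y;-\delta}(B_{2\sigma}(z_y))\ge3/4$ by Chebyshev's inequality. So the two balls meet, and
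$$d_{W_1}(\nu_{x;-1},\nu_{y;-1})\le d_{W_1}(\nu_{x;-\delta},\nu_{y;-\delta})\le\tfrac12+4\sigma<1.\qedhere$$
\end{proof}

We fix $0<\tau\le\delta/2$, and for $a\ge1/4$ we write
$$D_a=\{y\in\cR\ |\ -\tau\le\ft(y)<\tau,\ \zeta(y)>a\}.$$
By interior estimates for $\zeta$, there is $c>0$ such that
\begin{equation}\label{eq:room}
\zeta>1/4\ \text{ and }\ \ft>-\delta\quad\text{on } P(y,c\rho(y))
\end{equation}
whenever $y\in\cR$, $|\ft(y)|\le\tau$, and $\zeta(y)\ge1/2$.

For $y\in D_{1/2}$, let $\beta_s(y)$ be the probability that Brownian motion from $y$ reaches $\{\rho\le s\}$ before it reaches $\{\ft=-\tau\}\cup\{\zeta=1/2\}$. The next lemma is a weak form of the hitting estimate in \cite{CH}; we include its short proof.

\begin{lem}\label{lem:hitting}
For almost every $y$ in each time-slice of $D_{1/2}$,
$$\liminf_{s\to0}s^{-5/4}\beta_s(y)=0.$$
For every $y\in D_{1/2}$, Brownian motion from $y$ almost surely does not explode before reaching $\{\ft=-\tau\}\cup\{\zeta=1/2\}$.
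\end{lem}

\begin{proof}
By the curvature bound in Theorem \ref{pre:flow}(4), Brownian motion from any point $y'$ stays in $P(y',c\rho(y'))$ for a time $c_1(n)\rho(y')^2$ with probability at least $1/2$. In particular, it cannot explode while $\rho$ stays bounded away from $0$.

Let $K$ be a compact subset of a time-slice of $D_{1/2}$ and let $s<\min_K\rho$. We start Brownian motion from the Riemannian measure on $K$. The density of its law is the minimal solution of the conjugate heat equation with initial values $\mathbf{1}_K$. Since the scalar curvature is bounded below, this density is at most $C'$ on $\{\ft\ge-1\}$.

A path counted by $\beta_s$ reaches a point $y'$ with $\rho(y')=s$ and $\zeta(y')\ge1/2$. By the strong Markov property, (\ref{eq:room}), and Lemma \ref{lem:zeta}, with probability at least $1/2$ it then spends a time $c_1s^2$ in $P^*(x;1)\cap\{\rho\le Cs\}$. We compare this with the expected occupation time of that set. Theorem \ref{pre:flow}(4) gives
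$$s^2\int_K\beta_s\,dg\le C'\,\vol\big(P^*(x;1)\cap\{\rho\le Cs\}\big)\le C's^{7/2}.$$
The first assertion now follows from Fatou's lemma. The probability of explosion in the second assertion is at most $\inf_s\beta_s$, so it vanishes almost everywhere. It is a bounded solution of the heat equation on $D_{1/2}\cap\{\ft>-\tau\}$, so it vanishes everywhere.
\end{proof}

Let $\Omega'\subseteq\cR$ be an open set containing $P^*(x;1)\cap\cR$, and let $\pi:\widetilde\Omega\to\Omega'$ be the disjoint union of the universal covers of its components. We identify functions on $\Omega'$ with their lifts. Let $U$ be a connected open subset of $\Omega'\cap\cR_{-\tau}$, and let $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. We set
$$M=H_{-\tau}(\chi^2),\qquad G=H_{-\tau}(|\nabla\chi|^2).$$
We denote the components of $\pi^{-1}(U)$ by $U_\alpha$, and we put $\chi_\alpha=\chi\mathbf{1}_{U_\alpha}$. For $y\in\pi^{-1}(D_{1/4})$, we run Brownian motion from $y$ until it reaches $\{\ft=-\tau\}$, killing it if it leaves $\pi^{-1}(D_{1/4})$. Let $a_\alpha(y)$ be the expected value of $\chi_\alpha$ at the endpoint, where killed paths contribute $0$. Then
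$$\Box a_\alpha=0,\qquad a_\alpha\ge0,\qquad \sum_\alpha a_\alpha\le1.$$

\begin{lem}\label{lem:flow_gradient}
For any choice of signs $e_\alpha=\pm1$, the function $u=\sum_\alpha e_\alpha a_\alpha$ satisfies
$$|\nabla u|^2\le C(G+1)\quad\text{on }\pi^{-1}(D_{3/4}).$$
\end{lem}

\begin{proof}
The function $u$ solves the heat equation, and $|u|\le1$. It is smooth up to $\{\ft=-\tau\}$, where $u^2=\chi^2$ and $|\nabla u|=|\nabla\chi|$. By (\ref{eq:room}), the local gradient estimate under a curvature bound gives
\begin{equation}\label{eq:rough_flow}
|\nabla u|\le C'/\rho\quad\text{on }\pi^{-1}(D_{1/2}).
\end{equation}
Here we use the bound on $|\nabla\chi|$ when the parabolic ball meets $\{\ft=-\tau\}$.

Let $q=5/4$ and $v=(1+|\nabla u|^2)^{1/2}$. Along a Ricci flow, $\Box|\nabla u|^2=-2|\nabla^2u|^2$. Hence $\Box v\le0$ and
$$\Box v^q\le-q(q-1)v^{q-2}|\nabla v|^2.$$
Let $\theta$ be a fixed smooth function of $\zeta$ with values in $[0,1]$, which is $0$ on $\{\zeta\le1/2\}$ and $1$ on $\{\zeta\ge3/4\}$. Since $\Box\zeta=0$ and $|\nabla\zeta|\le2$, we have $|\nabla\theta|+|\Box\theta|\le C$. By the Cauchy--Schwarz inequality,
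$$\Box(\theta^2v^q)=\theta^2\Box v^q+v^q\Box\theta^2-4q\,\theta v^{q-1}\langle\nabla\theta,\nabla v\rangle\le C_1v^q\le C_1(1+|\nabla u|^2),$$
where $C_1=C_1(n)$. Because $\Box u^2=-2|\nabla u|^2$, the function
$$Z=\theta^2v^q+C_1(u^2-\ft)$$
satisfies $\Box Z\le0$.

We start Brownian motion at $y\in\pi^{-1}(D_{3/4})$, take $s<\rho(y)$, and stop when $\ft=-\tau$, $\zeta=1/2$, or $\rho=s$. By (\ref{eq:rough_flow}), the stopped process $Z(B)$ is a bounded submartingale. We estimate the expected value of $\theta^2v^q$ at the stopping time. The first event contributes at most $(1+G(y))^{q/2}$, by Jensen's inequality and the fact that $G(B)$ is a bounded nonnegative martingale. The second event contributes nothing. The third contributes at most $C's^{-q}\beta_s(\pi(y))$. The remaining term of $Z$ is bounded by $2C_1$ in absolute value. Thus
$$v^q(y)\le(1+G(y))^{q/2}+4C_1+C's^{-q}\beta_s(\pi(y)).$$
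Lemma \ref{lem:hitting} now gives the estimate for almost every $y$, and by continuity it holds for all $y$.
\end{proof}

\begin{prop}\label{prop:transfer}
There is $\epsilon=\epsilon(n)\in(0,\delta/2]$ with the following property. Suppose that $\tau\le\epsilon$, and let
$$V=\{y\in\cX\ |\ |\ft(y)|<\tau,\ \zeta(y)>0.9,\ M(y)>1-\epsilon,\ \tau G(y)<\epsilon\}.$$
Then for every $y\in V\cap\cR$, the set $U$ lies in the component of $\Omega'$ containing $y$, and the image of $\pi_1(V\cap\cR,y)$ in $\pi_1(\Omega',y)$ is contained in a conjugate of the image of $\pi_1(U)$.
\end{prop}

\begin{proof}
Let $y\in\pi^{-1}(V\cap\cR)$. We stop Brownian motion from $y$ at the first time $S$ when $\ft=-\tau$ or $\zeta=3/4$. Then $S\le2\tau$, and by Lemma \ref{lem:hitting} there is no explosion before $S$. The martingale $\zeta(B)$ has quadratic variation at most $16\tau$ up to time $S$. So the event $\zeta(B_S)=3/4$ has probability at most $C\tau$.

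Let $u$ be as in Lemma \ref{lem:flow_gradient}. Outside this event, we have $u^2(B_S)=\chi^2(B_S)=M(B_S)$. Hence
$$\E\,u^2(B_S)\ge\E\,M(B_S)-C\tau=M(y)-C\tau\ge1-C\epsilon.$$
On the other hand, by Lemma \ref{lem:flow_gradient},
$$\E\,u^2(B_S)-u^2(y)=2\,\E\int_0^S|\nabla u|^2(B)\le C\,\E\int_0^S\big(G(B)+1\big)\le C\tau\big(G(y)+1\big)\le C\epsilon.$$
We fix $\epsilon$ so small that these estimates give $u^2(y)\ge3/4$. This holds for every choice of signs. Averaging over independent random signs, we obtain $\sum_\alpha a_\alpha(y)^2\ge3/4$. Since $\sum_\alpha a_\alpha\le1$, there is exactly one $\alpha$ with $a_\alpha(y)>1/2$. In particular, this $U_\alpha$ lies in the same component of $\widetilde\Omega$ as $y$.

We have shown that the disjoint open sets $\{a_\alpha>1/2\}$ cover $\pi^{-1}(V\cap\cR)$. Lift a loop in $V\cap\cR$ to a path from $y$ to $\gamma y$, where $\gamma$ is a deck transformation. The distinguished component $U_\alpha$ is constant along this path. By equivariance, the distinguished component of $\gamma y$ is $\gamma U_\alpha$. Therefore, $\gamma U_\alpha=U_\alpha$. The stabilizer of $U_\alpha$ is a conjugate of the image of $\pi_1(U)$, which proves the proposition.
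\end{proof}

We now choose $U$ and $\chi$ from a tangent flow $X$. By (\ref{eq:cutoff}) and smoothing, there is $\chi_X\in C_c^\infty(\cR_X)$ with values in $[0,1]$ such that
$$\int\chi_X^2\,d\nu>1-\epsilon/2,\qquad \int|\nabla\chi_X|^2d\nu<\epsilon/2.$$
By Theorem \ref{thm:shrinker}, $\pi_1(\cR_X)$ is finite. So there is a compact connected smooth domain $K\subseteq\cR_X$ whose interior contains the support of $\chi_X$, and for which $\pi_1(K)\to\pi_1(\cR_X)$ is onto. The kernel has finite index in the finitely generated group $\pi_1(K)$, so it is finitely generated. Hence the kernel becomes trivial in a larger compact connected domain $K'$, and the image of $\pi_1(K)$ in $\pi_1(K')$ is isomorphic to $\pi_1(\cR_X)$.

Let $\tau_i$ and $F_i$ be as in Theorem \ref{pre:tangent}. For $i$ large, we set
$$\tau=\tau_i,\qquad U=F_i(\mathrm{Int}\,K),\qquad \chi=\chi_X\circ F_i^{-1}.$$
By smooth convergence,
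\begin{equation}\label{eq:at_x}
M(x)>1-\epsilon/2,\qquad \tau_i\,G(x)<\epsilon/2.
\end{equation}
Both quantities are invariant under parabolic rescaling. Moreover, if $F_i(K')\subseteq\Omega'$, then the image of $\pi_1(U)$ in $\pi_1(\Omega')$ is a quotient of $\pi_1(\cR_X)$.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose $r$ with $\ft(x)-2r^2>-T$ and $P^*(x;r)\subseteq\Omega$. Normalize so that $\ft(x)=0$ and $r=1$, and let $\Omega'=\Omega\cap\cR$. Here $\tau_i\to0$.

The set $F_i(K')$ has diameter $O(\sqrt{\tau_i})$, and its $\nu_{x;-\tau_i}$-measure exceeds $1/2$. By Theorem \ref{pre:flow}(3), it lies within distance $O(\sqrt{\tau_i})$ of a center of $x$. Thus $d_{W_1}(\nu_{x;-\tau_i},\nu_{y;-\tau_i})=O(\sqrt{\tau_i})$ uniformly for $y\in F_i(K')$, and $F_i(K')\subseteq P^*(x;1)$ for $i$ large.

We fix such an $i$ with $\tau_i\le\epsilon$. The set $V$ in Proposition \ref{prop:transfer} is open by Theorem \ref{pre:flow}(2). It contains $x$ by (\ref{eq:at_x}) and Lemma \ref{lem:zeta}, and it lies in $\Omega$ by Lemma \ref{lem:zeta}. The result follows from Proposition \ref{prop:transfer} and Theorem \ref{thm:shrinker}.
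\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
Let $x$ be the base point of $\cX$ and let $\Omega'=\cR$. Here $\tau_i\to\infty$. We apply Proposition \ref{prop:transfer} at the scale $r_i=(\tau_i/\epsilon)^{1/2}$, and we denote the resulting set by $V_i$.

We claim that every compact set $A\subseteq\cR$ lies in $V_i$ for $i$ large. By monotonicity, $d_{W_1}(\nu_{x;s},\nu_{y;s})$ is bounded uniformly for $y\in A$ and for all sufficiently negative $s$. Before rescaling, the initial values of $\zeta$, $M$, and $\tau_iG$ have Lipschitz constants $O(\tau_i^{-1/2})$. Hence the values of these three functions on $A$ differ from their values at $x$ by $O(\tau_i^{-1/2})$. The claim follows from Lemma \ref{lem:zeta} and (\ref{eq:at_x}).

By the claim and Proposition \ref{prop:transfer}, every finite subset of $\pi_1(\cR)$ lies in a subgroup that is a quotient of $\pi_1(\cR_X)$. Thus $|\pi_1(\cR)|\le|\pi_1(\cR_X)|<\infty$. We may therefore take the finite subset to be all of $\pi_1(\cR)$, which shows that $\pi_1(\cR)$ is a quotient of $\pi_1(\cR_X)$. The bound on its order follows from Theorem \ref{thm:shrinker}.
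\end{proof}

\end{document}
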